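\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eig}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator*{\essinf}{ess\,inf}

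\title[Sharp eigenvalue stability]{Sharp eigenvalue stability of Hermitian and normal matrices in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parusi\'nski and Rainer showed that the map taking a family of Hermitian matrices to its ordered eigenvalues is continuous on $W^{1,q}$, for $1\le q<\infty$, and asked for effective moduli of continuity on compact sets. We prove that this map is bounded and continuous on $W^{s,q}$ for all $0<s<1+1/q$, a range that cannot be enlarged. On $W^{1,q}$ we give an explicit modulus of continuity at every point. On balls in the Sobolev or H\"older space of any order $s>1$, we show that the exact modulus of continuity into $W^{1,q}$ is $\ep^{\min\{1/q,\,1-1/s\}}$, with no logarithmic loss when the two exponents coincide. The same results hold for normal matrices and for singular values.
\end{abstract}

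\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How regularly the eigenvalues of a Hermitian or normal matrix depend on parameters has been studied since Rellich \cite{Rel37}; see the book \cite{Kat76} and the survey \cite{PR25}. By the inequalities of Weyl, L\"owner, and Hoffman--Wielandt (see \cite{Bha97}), the spectrum is a Lipschitz function of the matrix. A family of class $W^{1,q}$ therefore has eigenvalues of class $W^{1,q}$. Whether the eigenvalues depend continuously on the family in this norm is a more delicate matter. Superposition with a Lipschitz function of one variable is always continuous on $W^{1,q}$ for $q<\infty$ \cite{MM79}, but this fails for functions of several variables \cite{Mus91}.

Parusi\'nski and Rainer \cite[Theorems 1.1 and 1.8]{PR26} recently proved that the \emph{characteristic map}, which sends a Hermitian or normal family to its eigenvalues, is continuous on $W^{1,q}$ for all $1\le q<\infty$. Their proof combines block-diagonalization with Vitali's convergence theorem and gives no rate. They showed that the map is not uniformly continuous, and they asked for effective moduli of continuity on compact sets, such as balls in $C^{1,\beta}$ \cite[Problem 1.15]{PR26}. They also observed that a H\"older exponent on such a ball cannot exceed $1/q$.

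We strengthen their theorem in two directions. We extend it to the maximal range of Sobolev spaces $W^{s,q}$. We also solve their problem: we give a modulus of continuity for every compact subset of $W^{1,q}$, and the exact one for H\"older and Sobolev balls of every order.

The simplest eigenvalue is $|u|$, the largest eigenvalue of $\diag(u,-u)$. Bourdaud and Meyer \cite{BM91} and Oswald \cite{Osw92} proved that $u\mapsto|u|$ is bounded on $W^{s,q}$ for $s<1+1/q$; see \cite{BLS06} for endpoint results based on $p$-variation. Continuity of this map for $q=2$ and $1<s<3/2$ was listed as open by Musina and Nazarov \cite{MN17}. For $q=2$, the modulus of a complex-valued function is treated in the recent work \cite{HSW26} on boundedness and continuity of phase-corrected gradients. We know of no corresponding results for general matrices.

Our proofs do not use block-diagonalization. They rest on two properties of the ordered eigenvalues. First, they are differences of convex functions, by Ky Fan's maximum principle \cite{Fan49}. This yields an inequality of Marchaud type for their derivatives. Second, they are semialgebraic. This allows us to count the points at which they cross a given level steeply, using the quasi-convex decomposition of Kurdyka and Parusi\'nski \cite{KP06}. The idea of replacing a smooth map by its Taylor polynomials in order to apply semialgebraic bounds is familiar from Yomdin's quantitative Sard theory \cite{YC04}.

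\subsection{Hermitian matrices}

Let $\Herm(d)$ be the space of Hermitian $d\times d$ matrices with the Frobenius norm. The map
\[
\la^\uparrow=(\la_1,\dots,\la_d):\Herm(d)\to\R^d,\qquad \la_1\le\dots\le\la_d,
\]
listing the eigenvalues is $1$-Lipschitz. As in \cite{PR26}, we write $\eig(A):=\la^\uparrow\circ A$ for a family $A$ of Hermitian matrices.

\begin{theorem}\label{t:range}
Let $1\le q<\infty$ and $0<s<1+1/q$. Let $U$ be $\R^m$ or a bounded Lipschitz domain in $\R^m$. Then
\[
\eig:W^{s,q}(U,\Herm(d))\to W^{s,q}(U,\R^d)
\]
is well-defined and continuous, and $\|\eig(A)\|_{W^{s,q}}\le C(d,s,q,U)\,\|A\|_{W^{s,q}}$.
\end{theorem}

For $s=1$ we obtain an explicit estimate. For $v\in L^q(\R^m)$, $u\in W^{1,q}(\R^m)$, and $t>0$, put
\begin{equation}\label{e:Omega}
\begin{split}
\omega_q(v,t)&:=\sup_{|h|\le t}\|v(\cdot+h)-v\|_{L^q},\\
\Omega_q(u,t)&:=\sum_{i=0}^\infty 2^{-i/q}\,\omega_q(\nabla u,2^it).
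\end{split}
\end{equation}
The quantity $\Omega_q(u,t)$ is nondecreasing in $t$, is a seminorm in $u$, and is at most $C(q)\|\nabla u\|_{L^q}$. It tends to $0$ as $t\to0$, by dominated convergence. Consequently, it does so uniformly on each compact subset of $W^{1,q}(\R^m)$.

\begin{theorem}\label{t:modulus}
Let $1\le q<\infty$. For all $A,B\in W^{1,q}(\R^m,\Herm(d))$ and $t>0$,
\[
\|\nabla\eig(A)-\nabla\eig(B)\|_{L^q}\le C\Big(\|\nabla A-\nabla B\|_{L^q}+\frac{\|A-B\|_{L^q}}{t}+\Omega_q(A,t)\Big),
\]
where $C=C(d,m,q)$.
\end{theorem}

Taking $t=\sqrt\ep$, we see that $\eig$ has the modulus of continuity $C(\sqrt\ep+\Omega_q(A,\sqrt\ep))$, $0<\ep\le1$, at $A$. Taking the supremum over $A$ gives a modulus on any compact set. By extension, this applies to Lipschitz domains as well. Theorem \ref{t:modulus} also implies \cite[Theorem 1.1]{PR26} on arbitrary open sets; see Remark \ref{r:open}.

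The next theorem gives the exact modulus under any amount of additional smoothness.

\begin{theorem}\label{t:sharp}
Let $U\subseteq\R^m$ be a bounded Lipschitz domain and $1\le q<\infty$. Let $s=k+\beta$ with an integer $k\ge1$ and $0<\beta\le1$, and set
\[
\theta:=\min\Big\{\frac1q,\,1-\frac1s\Big\}.
\]
Let $X$ be $W^{s,q}(U)$ or $C^{k,\beta}(\ol U)$, and let $Y$ be $W^{1,q}(U)$ or $L^\infty(U)$. Then, for all families $A,B:U\to\Herm(d)$ of class $X$,
\begin{equation}\label{e:sharp}
\|\eig(A)-\eig(B)\|_{W^{1,q}(U)}\le C\,\|A-B\|_Y^{\theta}\,\big(\|A\|_X+\|B\|_X\big)^{1-\theta},
\end{equation}
where $C=C(d,s,q,U)$.
\end{theorem}

In particular, on the balls in $C^{1,\beta}(\ol U,\Herm(d))$ singled out in \cite{PR26}, the map $\eig$ is H\"older continuous into $W^{1,q}$ with exponent $\min\{1/q,\beta/(1+\beta)\}$. Note that \eqref{e:sharp} includes the critical case $q=s/(s-1)$. The constant $C$ involves the number of pieces in a decomposition of a definable set, which we do not estimate.

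\subsection{Normal matrices}

Let $\Norm(d)$ be the set of normal $d\times d$ matrices. Let $\Lambda:\Norm(d)\to\cA_d(\C)$ send a matrix to the unordered tuple of its eigenvalues, and put $\eig_u(A):=\Lambda\circ A$. Following \cite{Alm00,DLS11} and \cite[Section 8]{PR26}, Sobolev maps into $\cA_d(\C)$ and their distances are defined by composing with an Almgren embedding $\Delta:\cA_d(\C)\to\R^N$. Its definition is recalled in Section \ref{s:normal}.

\begin{theorem}\label{t:normal}
For each Almgren embedding $\Delta$, Theorems \ref{t:range}, \ref{t:modulus}, and \ref{t:sharp} hold with $\Herm(d)$, $\R^d$, and $\eig$ replaced by $\Norm(d)$, $\R^N$, and $\Delta\circ\eig_u$.
\end{theorem}

\subsection{Optimality of the results}\label{ss:opt}

Let $d\ge2$ and let $U$ be a bounded Lipschitz domain. The following statements are proved in Section \ref{s:examples}. They hold in the normal case too.

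\begin{enumerate}
\item \emph{If $s\ge1+1/q$, then $\eig$ does not map $W^{s,q}$ into itself.}
\item \emph{If $0<s<1+1/q$, then $\eig$ is not uniformly continuous on the unit ball of $W^{s,q}$.}
\item \emph{The estimate \eqref{e:sharp} is sharp for all $s$ and $q$.} More precisely, let $K$ be the unit ball of $X$, and let $Z$ be any of $Y$, $C^{0,1}(\ol U)$, and $X$. Then there are $c,C>0$ such that, for all small $\ep>0$,
\[
c\,\ep^\theta\le\sup_{\substack{A,B\in K\\ \|A-B\|_Z\le\ep}}\|\eig(A)-\eig(B)\|_{W^{1,q}(U)}\le C\ep^\theta .
\]
\end{enumerate}

The other targets considered in \cite[Problem 1.15]{PR26} are the spaces $C^{0,\alpha}(\ol U)$, $0<\alpha<1$. For these, the exact modulus on balls in $C^{k,\beta}(\ol U)$ is $\ep^{1-\alpha}$. This is elementary; see Remark \ref{r:holder}.

\subsection{Applications}

The singular values $\sigma_1(A)\ge\dots\ge\sigma_d(A)$ of a complex $D\times d$ matrix $A$, where $d\le D$, are the $d$ largest eigenvalues of the Hermitian matrix
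$\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. This matrix depends $\R$-linearly on $A$, so we obtain the following.

\begin{corollary}
Theorems \ref{t:range}, \ref{t:modulus}, and \ref{t:sharp} hold for the singular values of families of complex $D\times d$ matrices, with constants depending also on $D$.
\end{corollary}

The graph of $g\in W^{1,1}(U)$ has area $\Area(g)=\int_U(1+|\nabla g|^2)^{1/2}$, and the integrand is a $1$-Lipschitz function of $\nabla g$. Theorem \ref{t:sharp} with $q=1$ thus gives a rate for the convergence of areas established in \cite{PR26}.

\begin{corollary}
Let $U$ be a bounded Lipschitz domain, $s>1$, and $1\le i\le d$. If $A,B$ lie in the unit ball of $W^{s,1}(U,\Herm(d))$, then
\[
|\Area(\la_i\circ A)-\Area(\la_i\circ B)|\le C(d,s,U)\,\|A-B\|_{L^\infty(U)}^{1-1/s}.
\]
\end{corollary}

\subsection{Structure of the paper}

Section \ref{s:spaces} collects standard facts on function spaces. The two main tools are developed in Sections \ref{s:convex} and \ref{s:cross}, which are independent of each other. Section \ref{s:one} proves Theorem \ref{t:sharp} for curves, and Section \ref{s:multi} completes the proofs of Theorems \ref{t:range}--\ref{t:sharp}. The examples are in Section \ref{s:examples}. In Section \ref{s:normal}, the normal case is reduced to the Hermitian one.

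\subsection{Notation}

We write $|\cdot|$ for Euclidean and Frobenius norms and for Lebesgue measure. Differences are denoted by $\delta_hv:=v(\cdot+h)-v$, and $a^\pm:=\max\{\pm a,0\}$. The letter $C$ stands for constants that may change from line to line. The target space is omitted from the notation for norms.

\section{Function spaces}\label{s:spaces}

Write $s>0$ as $s=k+\beta$ with an integer $k\ge0$ and $0<\beta\le1$. If $\beta=1$, then $W^{s,q}(U)$ is the usual Sobolev space. If $\beta<1$, it is the Sobolev--Slobodeckij space, with norm
\[
\|u\|_{W^{k,q}(U)}+\Big(\int_U\int_U\frac{|\nabla^ku(x)-\nabla^ku(y)|^q}{|x-y|^{m+\beta q}}\,dx\,dy\Big)^{1/q}.
\]
We use the following standard facts, for $1\le q<\infty$; see \cite{Ste70,Tri83,Leo23}.

\subsection{Extension}\label{ss:ext}

For a bounded Lipschitz domain $U$, Stein's extension operator is bounded from each of $L^\infty(U)$, $W^{s,q}(U)$, and $C^{k,\beta}(\ol U)$ to the corresponding space on $\R^m$. (For integer orders this is \cite[Chapter VI, Theorem 5]{Ste70}, and the other cases follow by real interpolation.) Multiplying by a cutoff function, we may assume that all extensions are supported in a fixed cube. We apply this linear operator to the real coordinates of $\Herm(d)$, so that Hermitian families have Hermitian extensions.

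\subsection{Moduli of smoothness}

Put $\omega^{(2)}_q(u,t):=\sup_{|h|\le t}\|\delta_h^2u\|_{L^q}$. For a function $\varphi$ on $(0,\infty)$, put
\[
[\varphi]_{s}:=\Big(\int_0^\infty\big(t^{-s}\varphi(t)\big)^q\,\frac{dt}t\Big)^{1/q}.
\]
For $0<s<2$ with $s\ne1$, the expression $\|u\|_{L^q}+[\omega_q^{(2)}(u,\cdot)]_s$ is an equivalent norm on $W^{s,q}(\R^m)$, and its finiteness characterizes this space. Moreover,
\begin{align}
[\omega_q(u,\cdot)]_s&\le C\|u\|_{W^{s,q}} &&(0<s<1),\label{e:m0}\\
[\omega_q(\nabla u,\cdot)]_{s-1}&\le C\|u\|_{W^{s,q}} &&(1<s<2),\label{e:m1}\\
\omega_q(\nabla u,t)&\le Ct^{s-1}\|u\|_{W^{s,q}} &&(1<s\le2,\ t>0).\label{e:m2}
\end{align}

\subsection{Restriction to lines}

If $u\in W^{s,q}(\R^m)$, then
\begin{equation}\label{e:fubini}
\int_{\R^{m-1}}\|u(\cdot,x')\|^q_{W^{s,q}(\R)}\,dx'\le C\|u\|^q_{W^{s,q}(\R^m)} .
\end{equation}
If $0<\beta<1$ and $\beta q>1$, then each $v\in W^{\beta,q}(J)$ on a compact interval $J$ has a continuous representative, which satisfies Morrey's inequality
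\begin{equation}\label{e:morrey}
\sup_{x,y\in J}|v(x)-v(y)|^q\le C(\beta,q)\,|J|^{\beta q-1}\int_J\int_J\frac{|v(x)-v(y)|^q}{|x-y|^{1+\beta q}}\,dx\,dy .
\end{equation}
For $s>1+1/q$, the space $W^{s,q}(\R)$ embeds into the space of $C^1$ functions with bounded derivative.

\subsection{Maximal functions}

Let $Mg$ be the uncentered Hardy--Littlewood maximal function of $0\ne g\in L^1(\R)$, and let $0<\gamma<1$. For every bounded interval $J$,
\begin{equation}\label{e:max}
\begin{split}
\int_J(Mg)^\gamma&\le C(\gamma)\,|J|^{1-\gamma}\|g\|_{L^1}^\gamma,\\
\frac1{|J|}\int_J(Mg)^\gamma&\le C(\gamma)\essinf_J\,(Mg)^\gamma .
\end{split}
\end{equation}
The first inequality is Kolmogorov's. The second is due to Coifman and Rochberg \cite{CR80}.

\section{Convex functions and Hermitian matrices}\label{s:convex}

\subsection{Superposition with a convex function}

Convexity bounds the increments of the derivative of $f\circ u$ from below. The next proposition turns this one-sided bound into a bound in $L^q$.

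\begin{proposition}\label{p:convex}
Let $f:\R^n\to\R$ be convex and $L$-Lipschitz with $f(0)=0$. Let $1\le q<\infty$, $u\in W^{1,q}(\R^m,\R^n)$, and $g:=f\circ u$. For each unit vector $e\in\R^m$ and each $t>0$,
\[
\|\delta_{te}\p_eg\|_{L^q}\le 6L\,\Omega_q(u,t).
\]
If $q=1$, then also $\|\delta_{te}\p_eg\|_{L^1}\le4L\,\omega_1(\nabla u,t)$.
\end{proposition}

\begin{proof}
We have $g\in W^{1,q}(\R^m)$. We may assume that $u$, and hence $g$, is locally absolutely continuous on almost every line parallel to $e$. Write $\omega(t):=\omega_q(\nabla u,t)$.

Let $x$ be a point at which $\p_eu(x)$ and $\p_eg(x)$ exist classically. Let $\xi$ be a subgradient of $f$ at $u(x)$, so that $|\xi|\le L$. The function
\[
\tau\mapsto g(x+\tau e)-g(x)-\langle\xi,u(x+\tau e)-u(x)\rangle
\]
is nonnegative and vanishes at $\tau=0$. Hence its derivative vanishes there, that is, $\p_eg(x)=\langle\xi,\p_eu(x)\rangle$. It follows that, for all $\tau\in\R$,
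\begin{equation}\label{e:onesided}
g(x+\tau e)-g(x)-\tau\,\p_eg(x)\ge-L\,R_\tau(x),
\end{equation}
where $R_\tau(x):=|u(x+\tau e)-u(x)-\tau\,\p_eu(x)|$. Since $R_\tau=|\int_0^\tau\delta_{\sigma e}\p_eu\,d\sigma|$, we have $\|R_\tau\|_{L^q}\le|\tau|\,\omega(|\tau|)$.

Put $a_t:=\delta_{te}\p_eg$. Adding \eqref{e:onesided} for $(x,t)$ and for $(x+te,-t)$ gives
\[
t\,a_t(x)\ge-L\big(R_t(x)+R_{-t}(x+te)\big)
\]
for almost every $x$. Therefore
\begin{equation}\label{e:neg}
\|a_t^-\|_{L^q}\le2L\,\omega(t).
\end{equation}
If $q=1$, then $\int a_t=0$, so $\|a_t\|_{L^1}=2\|a_t^-\|_{L^1}$. This proves the last assertion.

For general $q$, the identity $a_{2t}=a_t+a_t(\cdot+te)$ yields
\[
a_t^++a_t^+(\cdot+te)\le a_{2t}^++a_t^-+a_t^-(\cdot+te).
\]
Since $(b+c)^q\ge b^q+c^q$ for $b,c\ge0$, the $L^q$ norm of the left-hand side is at least $2^{1/q}\|a_t^+\|_{L^q}$. By \eqref{e:neg},
\[
\|a_t^+\|_{L^q}\le2^{-1/q}\big(\|a_{2t}^+\|_{L^q}+4L\,\omega(t)\big).
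\]
We iterate this inequality. The remainder $2^{-i/q}\|a^+_{2^it}\|_{L^q}$ tends to $0$, because $\|a_\tau\|_{L^q}\le2\|\p_eg\|_{L^q}$ for all $\tau$. Hence $\|a_t^+\|_{L^q}\le4L\,\Omega_q(u,t)$. Together with \eqref{e:neg}, this proves the proposition.
\end{proof}

\subsection{The ordered eigenvalues}

By Ky Fan's maximum principle \cite{Fan49}, the sum of the $j$ largest eigenvalues of $A\in\Herm(d)$ is
\[
f_j(A)=\max\{\Tr(\Pi A):\Pi\text{ an orthogonal projection of rank }j\}.
\]
Thus $f_j$ is convex and $\sqrt j$-Lipschitz, and $f_j(0)=0$. Since $\la_{d-j+1}=f_j-f_{j-1}$, with $f_0:=0$, we obtain the following.

\begin{corollary}\label{c:convex}
Let $1\le q<\infty$ and $A\in W^{1,q}(\R^m,\Herm(d))$. For each unit vector $e$ and each $t>0$,
\[
\|\delta_{te}\p_e\eig(A)\|_{L^q}\le C(d)\,\Omega_q(A,t).
\]
If $q=1$, then $\Omega_1(A,t)$ may be replaced by $\omega_1(\nabla A,t)$.
\end{corollary}

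\section{Level crossings of semialgebraic functions along curves}\label{s:cross}

Throughout this section, $s=k+\beta$ with $k\ge1$ and $0<\beta\le1$, and
\[
p:=\frac1{s-1},\qquad s':=1+p=\frac s{s-1}.
\]
We let $X$ denote either $C^{k,\beta}(\R,\R^n)$, or $W^{s,q}(\R,\R^n)$ with $1\le q<\infty$ and $s>1+1/q$.

\begin{theorem}\label{t:cross}
Let $F:\R^n\to\R$ be semialgebraic and $1$-Lipschitz. There is a constant $C=C(F,X)$ with the following property. If $\|u\|_X\le1$ and $w:=F\circ u$, then, for every $y\in\R$,
\begin{equation}\label{e:cross}
\sum_{x\in[0,1],\ w(x)=y}|w'(x)|^{p}\le C,
\end{equation}
where the sum is restricted to points at which $w$ is differentiable. Consequently,
\begin{equation}\label{e:crit}
\int_0^1|w'|^{s'}\,dx\le2C\,\|w\|_{L^\infty([0,1])}.
\end{equation}
\end{theorem}

The proof occupies the rest of the section.

\subsection{Counting steep zeros}

\emph{Definable} will mean definable in the real exponential field, which is o-minimal \cite{Wil96}. Semialgebraic sets and the power functions $x\mapsto x^\alpha$, $x>0$, are definable. So is every set obtained from definable sets by a first-order formula.

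\begin{theorem}[{Kurdyka--Parusi\'nski \cite[Theorem 1.2]{KP06}}]\label{t:KP}
For each $n$ there is a constant $M_n\ge1$ such that every definable set $S\subseteq\R^\ell\times\R^n$ is a finite union of definable sets $S^i$ with the following property. For every $a\in\R^\ell$, any two points $\xi,\eta$ of the fiber $S^i_a\subseteq\R^n$ can be joined in $S_a^i$ by a rectifiable arc of length at most $M_n|\xi-\eta|$.
\end{theorem}

In the next lemma, the curve $E$ need not be definable.

\begin{lemma}\label{l:steep}
Let $T\subseteq\R^\ell$ and $G:T\times\R\times\R^n\to\R$ be definable, and let $G(a,z,\cdot)$ be $1$-Lipschitz for all $(a,z)$. There are $K,N\ge1$ such that, for every $a\in T$ and every $1$-Lipschitz curve $E:\R\to\R^n$, the function
\[
\psi(z):=G(a,z,E(z))
\]
has at most $N$ zeros at which it is differentiable with $|\psi'|>K$.
\end{lemma}

\begin{proof}
Put $M:=M_{n+1}$ and $K:=2M+1$. The set
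\[
S:=\Big\{(a,z,v):G(a,z,v)=0,\ \liminf_{\tau\to0}\frac{|G(a,z+\tau,v)|}{|\tau|}>2M\Big\}
\]
is definable. Write $S=S^1\cup\dots\cup S^N$ as in Theorem \ref{t:KP}.

Call a zero $z$ of $\psi$ \emph{steep} if $\psi'(z)$ exists and $|\psi'(z)|>K$. Since
\[
|G(a,z+\tau,E(z))|\ge|\psi(z+\tau)|-|\tau|,
\]
each steep zero $z$ satisfies $(z,E(z))\in S_a$.

Suppose that there are more than $N$ steep zeros. Then two of them, $z_1\ne z_2$, give points of the same set $S_a^i$. The distance between these points is at most $\sqrt2\,|z_1-z_2|$. So they are joined in $S_a$ by an arc $t\mapsto(z(t),v(t))$, parameterized by arc length, of length at most $\sqrt2\,M|z_1-z_2|$.

Let $t_0$ be a point of differentiability of the arc. Because $G(a,z(t),v(t))=0$ for all $t$, and $(z(t_0),v(t_0))\in S_a$, we have
\[
2M\,|z(t)-z(t_0)|\le|G(a,z(t),v(t_0))|\le|v(t)-v(t_0)|
\]
for $t$ near $t_0$. Hence $2M|z'|\le|v'|\le1$ almost everywhere. Integrating gives
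\[
2M|z_1-z_2|\le\sqrt2\,M|z_1-z_2|,
\]
a contradiction.
\end{proof}

We apply this after a change of variable which makes the Taylor remainder of $u$ a Lipschitz curve. All scales around the base point are then handled at once.

\begin{lemma}\label{l:count}
Let $F$ be as in Theorem \ref{t:cross}. There are $K,N\ge1$, depending only on $F$ and $s$, with the following property. Let $u\in C^1(\R,\R^n)$, $x_0\in\R$, and $D>0$. Suppose that a polynomial $P:\R\to\R^n$ of degree at most $k$ satisfies
\[
|u'(x_0+x)-P'(x)|\le D|x|^{s-1}\qquad\text{for all }x\in\R.
\]
Put $w:=F\circ u$. Then, for each $y\in\R$, there are at most $N$ points $x\ne x_0$ such that $w(x)=y$, $w'(x)$ exists, and
\[
|w'(x)|>KD\,|x-x_0|^{s-1}.
\]
\end{lemma}

\begin{proof}
Let $\phi_D(z):=\sgn(z)\,(s|z|/D)^{1/s}$. This is a homeomorphism of $\R$, and
\[
\phi_D'(z)=D^{-1}|\phi_D(z)|^{1-s}\qquad(z\ne0).
\]
Identify $P$ with its coefficient vector, and apply Lemma \ref{l:steep} to the definable function
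\[
G\big((P,D,y),z,v\big):=F\big(P(\phi_D(z))+v\big)-y .
\]
The curve $E(z):=u(x_0+\phi_D(z))-P(\phi_D(z))$ is continuous and satisfies $|E'(z)|\le1$ for $z\ne0$. So it is $1$-Lipschitz. The associated function is $\psi(z)=w(x_0+\phi_D(z))-y$. If $x=x_0+\phi_D(z)\ne x_0$ and $w'(x)$ exists, then
\[
\psi'(z)=\frac{w'(x)}{D|x-x_0|^{s-1}}.
\]
Hence the points in question correspond to distinct steep zeros of $\psi$.
\end{proof}

\subsection{Pointwise Taylor estimates}

\begin{lemma}\label{l:weight}
There is a constant $c=c(X)$ such that, for each $u$ with $\|u\|_X\le1$, there is a measurable function $\rho:[0,2]\to[1,\infty]$ with these properties:
\begin{enumerate}
\item $\rho\ge\|u'\|_{L^\infty}^p$ and $\int_0^2\rho\le c$;
\item $|J|^{-1}\int_J\rho\le c\,\essinf_J\rho$ for every interval $J\subseteq[0,2]$;
\item for almost every $x_0\in[0,2]$, there is a polynomial $P$ of degree at most $k$ such that
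\[
|u'(x_0+x)-P'(x)|\le(\rho(x_0)|x|)^{s-1}\qquad\text{for all }x\in\R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $X=C^{k,\beta}$, a large constant $\rho$ will do, by Taylor's formula.

Let $X=W^{s,q}$ with $s>1+1/q$. Put $g:=|u^{(k+1)}|^q$ if $\beta=1$, and
\[
g(x):=\int_\R\frac{|u^{(k)}(y)-u^{(k)}(x)|^q}{|y-x|^{1+\beta q}}\,dy\qquad\text{if }\beta<1.
\]
Then $\|g\|_{L^1}\le C$. Define
\[
H:=M(g+\mathbf 1_{[0,2]}),\qquad\rho:=c_0H^{p/q},
\]
where $c_0=c_0(X)$ is large. We have $H\ge1$ on $[0,2]$, $\|u'\|_{L^\infty}\le C$, and $p/q<1$. So (1) and (2) follow from \eqref{e:max}.

Almost every $x_0$ satisfies $g(x_0)\le H(x_0)<\infty$. For such $x_0$, let
\[
P(x):=\sum_{j=0}^k\frac{u^{(j)}(x_0)}{j!}\,x^j .
\]
Since $\rho^{s-1}=c_0^{s-1}H^{1/q}$, property (3) follows, for large $c_0$, from the estimate
\begin{equation}\label{e:taylor}
|u'(x_0+x)-P'(x)|\le C\,H(x_0)^{1/q}|x|^{s-1}.
\end{equation}
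To prove it, let $J$ be the interval with endpoints $x_0$ and $x_0+x$. There are three cases.

If $\beta=1$, H\"older's inequality gives $|u^{(k)}(y)-u^{(k)}(x_0)|\le|y-x_0|\,H(x_0)^{1/q}$ for all $y$. Integrating $k-1$ times yields \eqref{e:taylor}.

If $\beta<1$ and $k=1$, then $\beta q>1$. By \eqref{e:morrey},
\[
|u'(x_0+x)-u'(x_0)|^q\le C|J|^{\beta q-1}\int_Jg\le C|J|^{\beta q}H(x_0).
\]

If $\beta<1$ and $k\ge2$, Taylor's formula and H\"older's inequality give
\[
|u'(x_0+x)-P'(x)|\le|J|^{k-2}\int_J|u^{(k)}(y)-u^{(k)}(x_0)|\,dy\le|J|^{k-1+\beta}g(x_0)^{1/q}.
\]
Thus \eqref{e:taylor} holds in all cases.
\end{proof}

\subsection{Proof of Theorem \ref{t:cross}}

Take $K,N$ from Lemma \ref{l:count} and $\rho,c$ from Lemma \ref{l:weight}. Fix $y$. Let $Z\subseteq[0,1]$ be any finite set of points $x$ at which $w(x)=y$ and $w'(x)$ exists and is nonzero. For $x\in Z$, put
\[
\tau_x:=\Big(\frac{|w'(x)|}K\Big)^p,\qquad T_x:=\{x_0\in[0,2]:0<\rho(x_0)\,|x-x_0|<\tau_x\}.
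\]
If $x_0\in T_x$, then $x\ne x_0$ and $|w'(x)|>K\rho(x_0)^{s-1}|x-x_0|^{s-1}$. By Lemma \ref{l:count} with $D=\rho(x_0)^{s-1}$, almost every $x_0$ belongs to at most $N$ of the sets $T_x$. Hence
\begin{equation}\label{e:overlap}
\sum_{x\in Z}\int_{T_x}\rho\le N\int_0^2\rho\le Nc .
\end{equation}

Next we bound each summand from below. We have $\tau_x\le\|u'\|_{L^\infty}^p\le\rho$ on $[0,2]$. So there is an interval $J=(x,x+r)$, with $0<r\le1/2$, such that $\int_J\rho=\tau_x/2$. By Chebyshev's inequality, $\rho<\tau_x/r$ on a subset of $J$ of measure at least $r/2$. This subset is contained in $T_x$. By Lemma \ref{l:weight}(2), $\rho\ge\tau_x/(2cr)$ almost everywhere on $J$. Therefore
\[
\int_{T_x}\rho\ge\frac{\tau_x}{4c}.
\]
With \eqref{e:overlap}, this gives $\sum_{x\in Z}|w'(x)|^p\le4c^2NK^p$, which proves \eqref{e:cross}.

Finally, $w$ is Lipschitz, so the area formula applies:
\[
\int_0^1|w'|^{1+p}\,dx=\int_{w([0,1])}\ \sum_{x\in[0,1],\ w(x)=y}|w'(x)|^p\,dy .
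\]
Thus \eqref{e:crit} follows from \eqref{e:cross}.\qed

\section{Sharp stability for Hermitian matrices: one-parameter case}\label{s:one}

\begin{theorem}\label{t:one}
Let $q$, $s=k+\beta$, and $\theta$ be as in Theorem \ref{t:sharp}. Let $X$ be $W^{s,q}(\R)$ or $C^{k,\beta}(\R)$. If $A,B:\R\to\Herm(d)$ are of class $X$ and supported in $[0,1]$, then
\[
\|\eig(A)'-\eig(B)'\|_{L^q}\le C(d,s,q)\,\|A-B\|_{L^\infty}^\theta\big(\|A\|_X+\|B\|_X\big)^{1-\theta}.
\]
\end{theorem}

\begin{proof}
Put $u:=(A,B)$. Both sides are positively homogeneous of degree one in $u$, so we may assume that $\|u\|_X=1$. Fix $1\le i\le d$, and let
\[
w:=\frac{\la_i\circ A-\la_i\circ B}{\sqrt2},\qquad\ep:=\|A-B\|_{L^\infty}.
\]
We may assume that $\ep>0$. The function $w$ is supported in $[0,1]$, and $|w|\le\ep$. We must show that $\|w'\|_{L^q}\le C\ep^\theta$.

\smallskip
\emph{Case 1: $X=C^{k,\beta}$, or $X=W^{s,q}$ with $s>1+1/q$.}
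We have $w=F\circ u$, where
\[
F(A_1,A_2):=\frac{\la_i(A_1)-\la_i(A_2)}{\sqrt2}
\]
is semialgebraic and $1$-Lipschitz on $\Herm(d)^2\cong\R^{2d^2}$. Theorem \ref{t:cross} gives $\int|w'|^{s'}\le C\ep$. Moreover, $|w'|\le|u'|\le C$.

If $q\ge s'$, then $\theta=1/q$, and $\int|w'|^q\le C\int|w'|^{s'}\le C\ep$. If $q\le s'$, then $\theta=1/s'$, and $\|w'\|_{L^q}\le\|w'\|_{L^{s'}}\le C\ep^{1/s'}$.

\smallskip
\emph{Case 2: $X=W^{s,q}$ with $1<s\le1+1/q$.}
Here $\theta=1-1/s$. Put $r:=1$ if $q=1$. Otherwise choose $r$ with $\max\{1,q/s\}<r<q$. Then $rs>q$, and either $r=1$ or $s-1<1/r$.

Each difference $\delta_hu'$ is supported in a set of measure at most $2$. So H\"older's inequality and \eqref{e:m2} give $\omega_r(u',t)\le Ct^{s-1}$ for all $t>0$. If $r>1$, summing a geometric series gives $\Omega_r(u,t)\le Ct^{s-1}$. In both cases, Corollary \ref{c:convex} with exponent $r$ shows that
\[
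\|\delta_tw'\|_{L^r}\le Ct^{s-1}\qquad(t>0).
\]
Now write
\[
w'=\frac{\delta_tw}t-Q_t,\qquad Q_t:=\frac1t\int_0^t\delta_\tau w'\,d\tau ,
\]
so that $\|Q_t\|_{L^r}\le Ct^{s-1}$. Given $\mu>0$, choose $t:=4\ep/\mu$. Then $|\delta_tw|/t\le\mu/2$, and hence
\[
|\{|w'|>\mu\}|\le|\{|Q_t|>\mu/2\}|\le C\mu^{-r}\Big(\frac\ep\mu\Big)^{r(s-1)}=C\Big(\frac{\ep^\theta}\mu\Big)^{rs}.
\]
The left-hand side is also at most $1$. Since $rs>q$, we conclude that
\[
\int|w'|^q\,dx\le q\int_0^\infty\mu^{q-1}\min\Big\{1,\,C\Big(\frac{\ep^\theta}\mu\Big)^{rs}\Big\}\,d\mu\le C\ep^{\theta q}.\qedhere
\]
\end{proof}

\section{Sharp stability for Hermitian matrices: multiparameter case}\label{s:multi}

\subsection{Proof of Theorem \ref{t:modulus}}

Let $w:=\eig(A)-\eig(B)$, and let $e_j$ be a coordinate vector. Then $|w|\le|A-B|$ and
\[
\p_jw=\frac{\delta_{te_j}w}t-\frac1t\int_0^t\delta_{\tau e_j}\p_jw\,d\tau .
\]
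By Corollary \ref{c:convex} and the monotonicity of $\Omega_q$ in $t$,
\[
\|\p_jw\|_{L^q}\le\frac2t\,\|A-B\|_{L^q}+C(d)\big(\Omega_q(A,t)+\Omega_q(B,t)\big).
\]
It remains to use $\Omega_q(B,t)\le\Omega_q(A,t)+C(q)\|\nabla A-\nabla B\|_{L^q}$.\qed

\begin{remark}\label{r:open}
Let $U\subseteq\R^m$ be any open set, and let $A_n\to A$ in $W^{1,q}(U,\Herm(d))$. Let $V\Subset U$ be open, and choose $\chi\in C_c^\infty(U)$ equal to $1$ on $V$. Theorem \ref{t:modulus}, applied to $\chi A$ and $\chi A_n$, shows that $\eig(A_n)\to\eig(A)$ in $W^{1,q}(V)$. Since $|\nabla\eig(B)|\le|\nabla B|$ almost everywhere for each family $B$ of class $W^{1,q}$, we get
\[
\limsup_{n\to\infty}\|\nabla\eig(A_n)-\nabla\eig(A)\|_{L^q(U)}\le2\|\nabla A\|_{L^q(U\setminus V)}.
\]
The right-hand side tends to $0$ as $V$ exhausts $U$. This recovers \cite[Theorem 1.1]{PR26}.
\end{remark}

\subsection{Proof of Theorem \ref{t:range}}

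By Section \ref{ss:ext}, we may assume that $U=\R^m$. For $s=1$, the norm bound holds because $\la^\uparrow$ is Lipschitz and vanishes at $0$, and continuity follows from Theorem \ref{t:modulus}. For $s\ne1$, define
\[
\Theta(A,t):=\begin{cases}\omega_q(A,t)&\text{if }0<s<1,\\ t\,\Omega_q(A,t)&\text{if }1<s<1+1/q.\end{cases}
\]
This is a seminorm in $A$. We claim that
\begin{equation}\label{e:Theta}
\omega^{(2)}_q(\eig(A),t)\le C_1\Theta(A,t),\qquad[\Theta(A,\cdot)]_s\le C\|A\|_{W^{s,q}} .
\end{equation}
For $s<1$, this follows from the Lipschitz property of $\la^\uparrow$ and \eqref{e:m0}. Let $s>1$. For $h=\tau e$ with $|e|=1$ and $\tau>0$, we have
\[
\|\delta_h^2\eig(A)\|_{L^q}\le\tau\,\|\delta_{\tau e}\p_e\eig(A)\|_{L^q}.
\]
So Corollary \ref{c:convex} gives the first inequality in \eqref{e:Theta}. By Minkowski's inequality and a change of variable,
\[
[\Theta(A,\cdot)]_s=[\Omega_q(A,\cdot)]_{s-1}\le\sum_{i=0}^\infty2^{i(s-1-1/q)}\,[\omega_q(\nabla A,\cdot)]_{s-1}.
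\]
The series converges because $s<1+1/q$, and \eqref{e:m1} gives the second inequality.

The norm bound in the theorem follows from \eqref{e:Theta} and $|\eig(A)|=|A|$.

To prove continuity, let $A_n\to A$ in $W^{s,q}$ and put $w_n:=\eig(A)-\eig(A_n)$. Then $\|w_n\|_{L^q}\le\|A-A_n\|_{L^q}\to0$. The quantity $\omega_q^{(2)}(w_n,t)$ is bounded by $4\|A-A_n\|_{L^q}$. By \eqref{e:Theta}, it is also bounded by $2C_1\Theta(A,t)+C_1\Theta(A-A_n,t)$. Hence
\[
\omega^{(2)}_q(w_n,t)\le\min\big\{4\|A-A_n\|_{L^q},\,2C_1\Theta(A,t)\big\}+C_1\Theta(A-A_n,t).
\]
With respect to $[\,\cdot\,]_s$, the first term tends to $0$ by dominated convergence, and the second by \eqref{e:Theta}. Thus $w_n\to0$ in $W^{s,q}$.\qed

\subsection{Proof of Theorem \ref{t:sharp}}

Put $w:=\eig(A)-\eig(B)$. The norm $\|w\|_{L^q(U)}$ is bounded both by $C\|A-B\|_Y$ and by $C(\|A\|_X+\|B\|_X)$. So it is bounded by the right-hand side of \eqref{e:sharp}. It remains to estimate the partial derivatives, and by symmetry it suffices to consider $\p_1w$.

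By Section \ref{ss:ext} and an affine change of variables, we may assume that $A$ and $B$ are defined on $\R^m$ and supported in $[0,1]^m$. For $x'\in[0,1]^{m-1}$, put
\[
a(x'):=\|(A-B)(\cdot,x')\|_{L^\infty(\R)},\qquad b(x'):=\|A(\cdot,x')\|_{X(\R)}+\|B(\cdot,x')\|_{X(\R)} ,
\]
where $X(\R)$ is the corresponding space on the line. Theorem \ref{t:one} applies for almost every $x'$. With H\"older's inequality, it gives
\[
\|\p_1w\|_{L^q}^q\le C\int a^{\theta q}\,b^{(1-\theta)q}\,dx'\le C\,\|a\|_{L^q}^{\theta q}\,\|b\|_{L^q}^{(1-\theta)q}.
\]
We have $\|b\|_{L^q}\le C(\|A\|_X+\|B\|_X)$. This is clear for H\"older spaces and is \eqref{e:fubini} for Sobolev spaces. Clearly $\|a\|_{L^q}\le\|A-B\|_{L^\infty}$. Since $a(x')\le\int_0^1|\p_1(A-B)(x_1,x')|\,dx_1$, we also have $\|a\|_{L^q}\le\|\p_1(A-B)\|_{L^q}$. This proves \eqref{e:sharp} for both choices of $Y$.\qed

\section{Examples}\label{s:examples}

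Let $d\ge2$, and assume that $0\in U$. Fix an open cube $Q\Subset U$ centered at $0$. Given a real function $a$ on $U$ and a small $\ep>0$, consider
\[
A:=\diag(a,-a,0,\dots,0),\qquad B:=\diag(a+\ep,-a-\ep,0,\dots,0).
\]
The difference $A-B$ is constant, so its norm is at most $C\ep$ in every space under consideration. The largest eigenvalues of $B$ and $A$ differ by
\[
w:=|a+\ep|-|a|.
\]
The following two examples are variants of \cite[Examples 7.4 and 7.2]{PR26}.

\begin{example}[One transversal crossing]\label{x:one}
Let $a(x)=x_1$. Then $A$ and $B$ are bounded in every $C^{k}(\ol U)$. We have $\p_1w=2$ on $\{-\ep<x_1<0\}$, so that
\[
\|\p_1w\|_{L^q(Q)}\ge c\,\ep^{1/q}.
\]
Furthermore, $\la_d\circ A=|x_1|$ does not belong to $W^{1+1/q,q}(Q)$. Indeed, for $q>1$ the integral defining the $W^{1/q,q}$ norm of $\sgn(x_1)$ diverges logarithmically. For $q=1$, the derivative of $\sgn(x_1)$ is a singular measure. This proves statement (1) of Section \ref{ss:opt}.
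\end{example}

\begin{example}[Many shallow crossings]\label{x:two}
Let $s=k+\beta>0$, $h:=\ep^{1/s}$, and $a(x):=\ep\sin(x_1/h)$. The derivatives of $a$ of order at most $k$ are bounded by $1$, and
\[
|\p_1^ka(x)-\p_1^ka(y)|\le h^\beta\min\{2,|x-y|/h\}.
\]
Hence $A$ and $B$ are bounded in $C^{k,\beta}(\ol U)$, uniformly in $\ep$. They are also bounded in $W^{s,q}(U)$. For $\beta=1$ this is clear. For $\beta<1$, it holds because
\[
\int_{\R^m}h^{\beta q}\min\{2,|z|/h\}^q\,|z|^{-m-\beta q}\,dz
\]
is finite and independent of $h$.

Since $a+\ep\ge0$, we have $w=\ep+2\min\{a,0\}$. Thus $\p_1w=2\ep^{1-1/s}\cos(x_1/h)$ on $\{a<0\}$, and
\[
\|\p_1w\|_{L^q(Q)}\ge c\,\ep^{1-1/s}.
\]
After multiplication of $A$ and $B$ by a fixed small constant, this example and Example \ref{x:one} give the lower bound in statement (3) of Section \ref{ss:opt}. The upper bound is Theorem \ref{t:sharp}.

Finally, $\delta^2_{\pi he_1}w=4a$, whose norm in $L^q(Q)$ is at least $ch^s$. For $0<s<2$, this norm is at most $Ch^s\|w\|_{W^{s,q}(U)}$. So $\|w\|_{W^{s,q}(U)}$ stays bounded away from $0$ as $\ep\to0$. This proves statement (2).
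\end{example}

\begin{remark}\label{r:holder}
Let $0<\alpha<1$, and let $A,B$ lie in a ball in $C^{k,\beta}(\ol U,\Herm(d))$ with $k\ge1$. The inequality $\|v\|_{C^{0,\alpha}}\le C\|v\|_{L^\infty}^{1-\alpha}\|v\|_{C^{0,1}}^\alpha$ gives
\[
\|\eig(A)-\eig(B)\|_{C^{0,\alpha}}\le C\|A-B\|_{L^\infty}^{1-\alpha}.
\]
The exponent is optimal, since in Example \ref{x:one} the function $w$ increases by $2\ep$ along a segment of length $\ep$.
\end{remark}

\section{Sharp stability for normal matrices}\label{s:normal}

\subsection{Almgren's embedding}

An Almgren embedding of $\cA_d(\C)$ is a map of the form
\[
\Delta([z_1,\dots,z_d])=\nu^{-1/2}\Big(\big(\operatorname{Re}(\zeta_lz_1),\dots,\operatorname{Re}(\zeta_lz_d)\big)^\uparrow\Big)_{l=1}^\nu\in\R^{d\nu}.
\]
Here $\uparrow$ denotes increasing rearrangement, and $\zeta_1,\dots,\zeta_\nu$ are unit complex numbers chosen so that $\Delta$ is bi-Lipschitz; see \cite[Section 2.1]{DLS11} and \cite[Section 8.3]{PR26}.

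\subsection{Proof of Theorem \ref{t:normal}}

Consider the $\R$-linear maps
\[
T_l:M_d(\C)\to\Herm(d),\qquad T_lA:=\tfrac12\big(\zeta_lA+\ol\zeta_lA^*\big),
\]
which have norm at most $1$. A normal matrix can be written as $A=V\diag(z_1,\dots,z_d)V^*$ with $V$ unitary. Then
\[
T_lA=V\diag\big(\operatorname{Re}(\zeta_lz_1),\dots,\operatorname{Re}(\zeta_lz_d)\big)V^*.
\]
Hence every family $A$ of normal matrices satisfies
\[
\Delta\circ\eig_u(A)=\nu^{-1/2}\big(\eig(T_1A),\dots,\eig(T_\nu A)\big).
\]
The theorem follows by applying the Hermitian results to $T_lA$ and $T_lB$ for each $l$. In particular, only Hermitian families have to be extended beyond $U$.\qed

\begin{remark}
Since $\Delta$ is injective, $\operatorname{Re}\zeta_l\ne0$ for some $l$. For the matrices of Section \ref{s:examples}, the largest eigenvalues of $T_lA$ and $T_lB$ are $|\operatorname{Re}\zeta_l|\,|a|$ and $|\operatorname{Re}\zeta_l|\,|a+\ep|$. So statements (1)--(3) of Section \ref{ss:opt} hold for $\Delta\circ\eig_u$ as well.
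\end{remark}

\end{document}
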